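\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbb G}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\nh}{\nabla_H}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\om}{\omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Minimizers without density]{Perimeter minimizers and harmonic maps without density in Carnot groups of step two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a perimeter minimizer in a Carnot group of step two whose \emph{density} with respect to the Carnot--Carath\'eodory balls does not exist. The quotient of its upper and lower densities can be made arbitrarily large by a suitable choice of the group. We also construct, on every Heisenberg group $\Hn$ with $n\ge 7$, an energy minimizing map into a closed real-analytic manifold whose energy density does not exist. Consequently, the classical monotonicity formulas have no counterpart in these settings, not even with a Dini error term.
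\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}\label{S:intro}

Much of what is known about the singularities of minimal hypersurfaces rests on the \emph{monotonicity formula}. If a set $E\subset\R^n$ minimizes the perimeter, then
\[
r\to r^{1-n}P(E,B_r)
\]
is non-decreasing, and it is constant only if $E$ is a cone. Its limit as $r\to0^+$, the \emph{density} of $E$, therefore exists, and it is the same for all the blow-ups of $E$, whether or not these are unique. The rescaled Dirichlet integral of an energy minimizing map has the same property, on which Schoen and Uhlenbeck \cite{SU} built their regularity theory. Even in White's example \cite{Wh} of non-unique tangent maps, the density exists.

In a Carnot group $\bG$ of homogeneous dimension $Q$ the corresponding ratio is
\begin{equation}\label{ratio}
\vt(E,r)=r^{1-Q}P(E,B_r),
\end{equation}
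where $P$ is the horizontal perimeter and $B_r$ is the Carnot--Carath\'eodory ball centered at the identity. The Euclidean proof of monotonicity breaks down, since the generator of the dilations is not horizontal. It is a basic question whether some substitute exists or, more modestly, whether \eqref{ratio} has a limit when $E$ is a minimizer. For the regularity problem in which this question arises the reader may consult \cite{Mo}, \cite{SC}.

Let us recall what is known. In groups of step two, Franchi, Serapioni and Serra Cassano \cite{FSSC} proved that at the points of the reduced boundary the blow-up is a vertical half-space, and so the density exists there. Danielli, Garofalo and Nhieu \cite{DGN} established monotonicity, at special points, for a class of surfaces in $\mathbb H^1$. On the negative side, the closest earlier result is due to Bellettini and Le Donne \cite{BL}. In the free group of rank two and step three they found a set with constant horizontal normal, hence a minimizer (see \cite{Ri}), with non-unique blow-ups and with different upper and lower volume densities at a point. That mechanism is not available in step two, where by \cite{FSSC} a set with constant normal is a half-space. We also mention the counterexamples \cite{FF}, \cite{FG} to the monotonicity of the Alt--Caffarelli--Friedman functional. These concern harmonic functions, for which the limit of the functional does exist. For harmonic maps on Carnot groups we refer to \cite{JX}, \cite{HS}, \cite{Wa}. To our knowledge, the existence of the density has remained open both for perimeter minimizers in step two and for energy minimizing maps on $\Hn$.

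In this paper we answer both questions in the negative. Our first result, Theorem \ref{T:per} below, states that for every $K>1$ there exist a Carnot group of step two and a global perimeter minimizer $E$ in it such that
\[
\limsup_{r\to0^+}\vt(E,r)\ >\ K\ \liminf_{r\to0^+}\vt(E,r)\ >\ 0.
\]
Thus the blow-ups of $E$ are not even congruent under the isometries that fix the identity. Our second result, Theorem \ref{T:map} below, takes place in the Heisenberg group $\Hn$, $n\ge7$, with its standard metric. Set $\zeta=|z|^2+4it$. For small $\beta>0$, the map
\[
u(z,t)=\left(\frac{z}{|z|},\ |\zeta|^{i\beta},\ \frac{\zeta}{|\zeta|}\right)
\]
minimizes the horizontal energy for a suitable real-analytic metric on $S^{2n-1}\times S^1\times S^1$, and its rescaled energy is a non-constant periodic function of $\log r$. Here the balls may be those of any prescribed homogeneous distance.

In Section \ref{S:prelim} we introduce a family of groups depending on a parameter $a$. Each of them contains a minimal cone which is a disguised form of the Simons cone \cite{BDG}. In Section \ref{S:jacobi} we reduce its Jacobi operator to a family of finite matrices. In Section \ref{S:osc} we show that, for a special value of $a$, there is a Jacobi field which scales like the cone but oscillates in $\log r$. This cannot happen in $\R^n$.

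In Section \ref{S:hopf} we treat $\log r$ as a time variable, as in Kirchg\"assner \cite{Ki}, and obtain periodic solutions of the nonlinear equation by a Hopf bifurcation, see \cite{CR}. In Section \ref{S:per} we prove that they are minimizing, using the sub-calibration method of De Philippis and Paolini \cite{DP}. We then enlarge the group so that the oscillation is detected by the Carnot--Carath\'eodory balls.

Section \ref{S:maps}, on harmonic maps, is independent of the preceding ones. There minimality comes from Hardy's inequality, as in the work of J\"ager and Kaul \cite{JK} on the equator map. We stress that the groups in Theorem \ref{T:per} have a center of dimension larger than one. We do not decide whether perimeter minimizers in $\Hn$ have a density.

\section{Preliminaries}\label{S:prelim}

Let $\bG$ be a Carnot group with dilations $\delta_r$, and let $X_1,\dots,X_m$ be an orthonormal basis of left-invariant horizontal vector fields. We write $\nh F=(X_1F,\dots,X_mF)$ and $\dv\xi=\sum X_i\xi_i$. The perimeter of $E$ in an open set $\Omega$ is
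\[
P(E,\Omega)=\sup\Big\{\int_E\dv\xi\ \Big|\ \xi\in C^1_0(\Omega,\R^m),\ |\xi|\le1\Big\}.
\]
A set $E$ of locally finite perimeter is a \emph{minimizer} if $P(E,\Omega)\le P(E',\Omega)$ whenever $\Omega$ is bounded and $E\triangle E'\Subset\Omega$. By scaling, $\vt(E,r)=P(\delta_{1/r}E,B_1)$. On a smooth boundary $\{F=0\}$ the perimeter is $|\nh F|/|\nabla F|$ times the surface measure. Its Euler--Lagrange equation is $\mathcal H(F)=0$ on $\{F=0\}$, where
\[
\mathcal H(F)=\dv\frac{\nh F}{|\nh F|}.
\]

We now define our groups. Fix $\gamma\in(0,1)$ and let $a=\gamma^2$. For $z=(z_0,z',z'')\in\R\times\R^4\times\R^2$ and $\tau\in\R^4$, set
\[
J_\tau z=(-z'\cdot\tau,\ z_0\tau,\ 0),\qquad J_\alpha=J_{e_\alpha},\quad\alpha=1,\dots,4.
\]
Each $J_\tau$ is skew-symmetric, and $|J_\tau z|\le|z||\tau|$. Identify $\R^4$ with the quaternions, and let $q=\sqrt{1-a}\,z_0\mathbf i+z_1''\mathbf j+z_2''\mathbf k$. Then
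\begin{equation}\label{sos}
|z|^2|\tau|^2-a|J_\tau z|^2=|q\tau|^2+(1-a)(\re\bar z'\tau)^2+|\im\bar z'\tau|^2=\sum_{l=1}^8b_l(z,\tau)^2,
\end{equation}
with real bilinear forms $b_l$. For $z\ne0$ this is a positive definite quadratic form in $\tau$. Let $\bG_a=\R^7_z\times\R^8_y\times\R^4_t$, with the law in which $z$ and $y$ add, and the $\alpha$-th vertical coordinate of $(z,y,t)(\tilde z,\tilde y,\tilde t)$ is
\[
t_\alpha+\tilde t_\alpha+\gamma J_\alpha z\cdot\tilde z+\sum_lb_l(z,e_\alpha)\tilde y_l.
\]
This is a Carnot group of step two, with horizontal frame
\[
X_i=\p_{z_i}+\gamma\sum_\alpha(J_\alpha z)_i\p_{t_\alpha},\qquad Y_l=\p_{y_l}+\sum_\alpha b_l(z,e_\alpha)\p_{t_\alpha}.
\]
If $F=F(z,t)$, then \eqref{sos} gives
\begin{equation}\label{grad}
|\nh F|^2=|\nabla_zF|^2+2\gamma\,J_{\nabla_tF}z\cdot\nabla_zF+|z|^2|\nabla_tF|^2,
\end{equation}
which is positive when $z\neq0$ and $\nabla F\ne0$.

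We will also need an extension of $\bG_a$. Given a unit vector $\nu\in\R^{15}$, let $f(z,y,t)=(z,y)\cdot\nu$. For $M\in\mathbb N$ we endow $\bG_a^M=\bG_a\times\R^M\times\R^M$ with the law
\[
(p,w,\sigma)(\tilde p,\tilde w,\tilde\sigma)=(p\tilde p,\ w+\tilde w,\ \sigma+\tilde\sigma+f(p)\tilde w).
\]
It is again of step two, with the additional horizontal fields $\p_{w_j}+f\p_{\sigma_j}$. For functions of $(z,t)$, neither \eqref{grad} nor $\mathcal H(F)$ changes in passing to $\bG_a^M$.

\section{The Jacobi operator of a cone of Simons type}\label{S:jacobi}

In this section we linearize the minimal surface equation along the cone $|t|=|z|^2/2$. For $z,t\neq0$ we use the coordinates
\[
z=e^s\theta,\qquad t=\tfrac12e^{2s+\eta}\om,\qquad s,\eta\in\R,\ \theta\in S^6,\ \om\in S^3.
\]
The dilations act as translations in $s$, and the cone is $\{\eta=0\}$. We denote by $\nabla_\alpha$ the components in $\R^4$ of the spherical gradient $\nabla_\om$, and we let
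\[
\Theta_\alpha=J_\alpha\theta\cdot\nabla_\theta,\qquad\Theta=\sum_\alpha\om_\alpha\Theta_\alpha,\qquad\Xi(v)=\sum_\alpha\nabla_\alpha v\,\Theta_\alpha v.
\]
Apply \eqref{grad} to $F=\eta-v(s,\theta,\om)$. Up to a constant factor, the perimeter of the graph $\{\eta=v\}$ per unit volume in $y$ is
\begin{equation}\label{area}
\int e^{14s+4v}\sqrt\Phi\ ds\,d\theta\,d\om,
\end{equation}
where
\[
\Phi=(2+v_s)^2+|\nabla_\theta v|^2-4\gamma e^{-v}\big(\Theta v-\Xi(v)\big)+4e^{-2v}\big(1+|\nabla_\om v|^2\big).
\]

\begin{prop}\label{P:jacobi}
The function $v=0$ is a critical point of \eqref{area}. The linearized Euler--Lagrange operator is, up to a non-vanishing factor, the elliptic operator
\begin{equation}\label{L}
L=\p_s^2+14\p_s+\gamma\Theta(2\p_s+14)-a\Theta^2+4\gamma[\Delta_\om,\Theta]+2\Delta_\theta+8\Delta_\om+48.
\end{equation}
\end{prop}

\begin{proof}
Up to terms of third order,
\[
\frac{e^{4v}\sqrt\Phi}{\sqrt8}=1+\frac{(\p_s+14-\gamma\Theta)v}{4}+\frac{\mathcal Q(v)+\big(18(\p_s+14)-14\gamma\Theta\big)(v^2)}{32},
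\]
where
\begin{align}\label{Q}
\mathcal Q(v)&=v_s^2+2\gamma v_s\Theta v-a(\Theta v)^2+2|\nabla_\theta v|^2+8|\nabla_\om v|^2+8\gamma\Xi(v)-48v^2\\
&=(v_s+\gamma\Theta v)^2+2\Big(|\nabla_\theta v|^2-a\sum_\alpha(\Theta_\alpha v)^2\Big)\notag\\
&\qquad+8\sum_\alpha\Big(\nabla_\alpha v+\frac\gamma2(\Theta_\alpha v-\om_\alpha\Theta v)\Big)^2-48v^2.\notag
\end{align}
After multiplication by $e^{14s}$, every non-constant term other than $\mathcal Q$ is a divergence. The adjoint of $\nabla_\alpha$ is $-\nabla_\alpha+3\om_\alpha$, and $[\Delta_\om,\Theta]=2\sum\Theta_\alpha\nabla_\alpha-3\Theta$. Hence the Euler--Lagrange operator of $\int e^{14s}\mathcal Q$ is $-2e^{14s}L$. Ellipticity follows from the second expression in \eqref{Q}, because $\sum(\Theta_\alpha v)^2\le|\nabla_\theta v|^2$ and $a<1$.
\end{proof}

The functional \eqref{area} is invariant under $\theta\to-\theta$. It is also invariant under the group $\mathcal K=O(4)\times O(2)$, where the first factor acts simultaneously on $\theta'$ and $\om$, and the second on $\theta''$. By the classical decomposition of spherical harmonics, the space of $\mathcal K$-invariant functions in $L^2(S^6\times S^3)$ is the orthogonal sum of spaces
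\[
V_{\ell,k},\qquad 0\le k\le\ell,\quad k\equiv\ell\ (\mathrm{mod}\ 2).
\]
The elements of $V_{\ell,k}$ are spherical harmonics of degree $\ell$ in $\theta$. Each is the product of a fixed function of $|\theta''|$ and a harmonic polynomial in $(\theta_0,\theta')$, homogeneous of degree $k$. The operators $\Theta$ and $\Delta_\om$ preserve $V_{\ell,k}$, so that
\[
L(e^{\kappa s}Y)=e^{\kappa s}M_{\ell,k}(\kappa)Y,\qquad Y\in V_{\ell,k},\ \kappa\in\mathbb C,
\]
for a linear map $M_{\ell,k}(\kappa)$ of $V_{\ell,k}$.

\begin{lemma}\label{L:matrix}
Let $x=\kappa(\kappa+14)$, let $q_j=\frac14(k-j)(k+j+3)$ for $0\le j\le k$, and let $q_{-1}=0$. In a suitable basis $f_0,\dots,f_k$ of $V_{\ell,k}$, the only entries of $M_{\ell,k}(\kappa)$ that may be non-zero are
\begin{gather*}
M_{jj}=x+48-2\ell(\ell+5)-8j(j+2)+a(q_j+q_{j-1}),\\
M_{j+1,j}=2\kappa+2-8j,\qquad M_{j,j+1}=-aq_j(2\kappa+26+8j),\\
M_{j+2,j}=-1,\qquad M_{j,j+2}=-a^2q_jq_{j+1}.
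\end{gather*}
\end{lemma}

\begin{proof}
Let $\chi$ be the polar angle of $(\theta_0,\theta')$ measured from the $\theta_0$-axis, and let $\psi$ be the angle between $\theta'$ and $\om$. Omitting the factor that depends on $|\theta''|$, the space $V_{\ell,k}$ is spanned by $h_j(\chi)U_j(\psi)$, $0\le j\le k$. Here $U_j=\sin((j+1)\psi)/\sin\psi$, and $h_j$ is the regular solution of
\[
h''+3\cot\chi\,h'-j(j+2)\csc^2\chi\,h=-k(k+3)h.
\]
We have $\Delta_\om U_j=-j(j+2)U_j$ and $\Theta=\cos\psi\,\p_\chi-\cot\chi\sin\psi\,\p_\psi$. The identities $2\cos\psi\,U_j=U_{j+1}+U_{j-1}$ and $2\sin\psi\,U_j'=jU_{j+1}-(j+2)U_{j-1}$, with $U_{-1}=0$, give
\[
2\Theta(hU_j)=(h'-j\cot\chi\,h)U_{j+1}+(h'+(j+2)\cot\chi\,h)U_{j-1}.
\]
The equation for $h_j$ yields $(\p_\chi+(j+3)\cot\chi)(\p_\chi-j\cot\chi)h_j=-4q_jh_j$. Define $f_0=h_0$, and let $f_{j+1}$ be the $U_{j+1}$-component of $\gamma\Theta f_j$. Then $f_j\neq0$ for $j\le k$, $f_{k+1}=0$, and
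\[
\gamma\Theta f_j=f_{j+1}-aq_{j-1}f_{j-1}.
\]
Substitution in \eqref{L} gives the entries.
\end{proof}

\begin{lemma}\label{L:apriori}
If $\beta\in\R$ and $M_{\ell,k}(i\beta)$ is singular, then
\[
|\beta|\le\gamma k,\qquad\ell(\ell+5)-a\,k(k+3)\le24.
\]
\end{lemma}

\begin{proof}
Let $v=e^{i\beta s}Y$ solve $Lv=0$, with $Y\in V_{\ell,k}$ and $\|Y\|_{L^2}=1$. Integrating $\bar vLv$ over $S^6\times S^3$, we find
\[
\int\mathcal Q(v)=14\int\bar Y(i\beta+\gamma\Theta)Y,
\]
where $\mathcal Q$ is extended as a Hermitian form. The left side is real and the right side is imaginary, so both vanish. For fixed $\om$, the field $\Theta$ generates a plane rotation of $\R^5$, and therefore $\|\Theta Y\|\le k$. This gives the first inequality. The $\Theta_\alpha$ are four of the ten standard generators of $\mathfrak{so}(5)$, so $\sum\|\Theta_\alpha Y\|^2\le k(k+3)$. The second inequality now follows from \eqref{Q}.
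\end{proof}

\section{Oscillating Jacobi fields}\label{S:osc}

In this section we find a value of $a$ for which $Lv=0$ has a non-constant solution that is periodic in $s$. We then show that no other mode resonates with it. The relevant block is
\[
M_{3,3}(\kappa)=\begin{pmatrix}
x+\frac92a&-9a(\kappa+13)&-\frac{63}4a^2&0\\[2pt]
2\kappa+2&x+8a-24&-7a(\kappa+17)&-7a^2\\[2pt]
-1&2\kappa-6&x+\frac{11}2a-64&-4a(\kappa+21)\\[2pt]
0&-1&2\kappa-14&x+2a-120
\end{pmatrix}.
\]
Expanding its determinant, we obtain $D(x)=x^4-e_1x^3+e_2x^2-e_3x+e_4$, with
\begin{align*}
e_1&=208-60a,\\
e_2&=12096-10216a+406a^2,\\
e_3&=184320-343872a+83520a^2-540a^3,\\
e_4&=967680a+2017296a^2-141768a^3+81a^4.
\end{align*}

\begin{prop}\label{P:cross}
For $a\in[\frac12,\frac35]$, the polynomial $\kappa\to\det M_{3,3}(\kappa)$ has a simple root $\kappa(a)$ depending analytically on $a$. There is $a_*\in(\frac12,\frac35)$ at which $\re\kappa(a)$ has an isolated zero and changes sign. Moreover $\kappa(a_*)=i\beta_*$, with
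\begin{equation}\label{beta}
\tfrac23<\beta_*^2<1.36,\qquad\beta_*>0,
\end{equation}
and $\pm i\beta_*$ are the only roots on the imaginary axis for $a=a_*$.
\end{prop}

\begin{proof}
For $a\in[\frac12,\frac35]$ we have
\begin{align*}
D(40)&=1228800+2216960a-673904a^2-120168a^3+81a^4>0,\\
D(60)&=518400-2217600a-1532304a^2-109368a^3+81a^4<0,\\
D(120)&=-1198080a-2158704a^2-76968a^3+81a^4<0.
\end{align*}
Thus $D$ has real roots $r_1\in(40,60)$ and $r_2>120$. If $x_1,x_2$ are the other two roots, then
\[
\Pi:=x_1x_2=\frac{e_4}{r_1r_2},\qquad\Sigma:=\frac1{x_1}+\frac1{x_2}=\frac{e_3}{e_4}-\frac1{r_1}-\frac1{r_2}.
\]
On our interval $e_3$ decreases from $33196.5$ to $7947.36$, and $e_4$ increases from $970448.0625$ to $1276223.1696$. Since $\frac1{60}<\frac1{r_1}+\frac1{r_2}<\frac1{30}$, we obtain $0<\Pi<266$ and $|\Sigma|<0.03$. Hence $\Sigma^2\Pi<4$, and $x_1=\bar x_2$ is non-real and simple. Take $\im x_1>0$, and let $\kappa(a)$ be the solution of $\kappa(\kappa+14)=x_1$ with real part larger than $-7$. Note that $\Sigma=2\re(1/x_1)$.

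At $a=\frac12$ we have $e_3/e_4>0.034>\frac1{30}$, so $\re x_1>0$. Since
\[
\re x_1=\re\kappa\,(\re\kappa+14)-(\im\kappa)^2,
\]
this forces $\re\kappa>0$. At $a=\frac35$ we have $\Sigma<0.00623-\frac1{60}<-\frac1{98}$. If $\re\kappa\ge0$, then $\re x_1\ge-(\im\kappa)^2$ and $|x_1|^2\ge196(\im\kappa)^2$, which gives $\Sigma\ge-\frac1{98}$. Therefore $\re\kappa<0$ at $a=\frac35$, and the existence of $a_*$ follows by analyticity.

At $a_*$ we have $\Pi=\beta_*^2(196+\beta_*^2)<266$, so $\beta_*^2<1.36$. Also $r_1+r_2=e_1+2\beta_*^2<181$. Consequently $r_1r_2<120\cdot61$ and $\Pi>132$, which gives $\beta_*^2>\frac23$. Finally, the roots $\kappa$ corresponding to $r_1,r_2$ are real and non-zero, and the remaining ones are $\pm i\beta_*$ and $-14\pm i\beta_*$.
\end{proof}

\begin{lemma}\label{L:nonres}
Let $a=a_*$. If $M_{\ell,k}(ij\beta_*)$ is singular for an integer $j\equiv\ell\ (\mathrm{mod}\ 2)$, then $(\ell,k)=(3,3)$ and $j=\pm1$.
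\end{lemma}

\begin{proof}
Since $a<\frac35$, the second inequality in Lemma \ref{L:apriori} excludes $\ell\ge5$, and also $\ell=4$ with $k\le2$. By \eqref{beta} we have $\gamma<\beta_*$, so the first inequality gives $j=0$ if $k=0$, and $|j|<k$ if $k\ge1$. This excludes $k=1$, since then $j$ is odd. The block $(3,3)$ is covered by Proposition \ref{P:cross}. Next, $M_{0,0}(0)=48$, $M_{2,0}(0)=20$, and
\[
\det M_{2,2}(0)=3520-15040a-4160a^2<0.
\]
There remains the block $(4,4)$, with $j=0,\pm2$. By \eqref{beta} it suffices to prove that $M=M_{4,4}(i\beta)$ is invertible for $|\beta|\le2.4$. Here $(q_0,\dots,q_3)=(7,6,\frac92,\frac52)$, and $|M_{ii}|\ge|d_i+\beta^2+14\sqrt{-1}\,\beta|$ with
\[
(d_0,\dots,d_4)=(19.8,\ 40.2,\ 81.7,\ 139.8,\ 214.5).
\]
Choose the weights $(w_0,\dots,w_4)=(5.8,\ 1,\ 0.2,\ 0.03,\ 0.0045)$. Lemma \ref{L:matrix} and $a\le0.6$ give the following bounds:
\[
\begin{array}{c|c|c}
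i&|M_{ii}|w_i\ \ge&\sum_{l\ne i}|M_{il}|w_l\ \le\\ \hline
0&114.8+5.8\beta^2&112.3+0.33\beta^2\\
1&(1616+276\beta^2)^{1/2}&11.6(1+\beta^2)^{1/2}+25.1\le(1530+270\beta^2)^{1/2}\\
2&16.3+0.2\beta^2&15.3+\beta^2/3\\
3&4.19+0.03\beta^2&4.15+\beta^2/35\\
4&0.96&0.88
\end{array}
\]
In every row the first quantity exceeds the second. Thus $M\operatorname{diag}(w)$ is strictly diagonally dominant, and hence invertible.
\end{proof}

\section{Periodic solutions of the minimal surface equation}\label{S:hopf}

We now pass to the nonlinear equation. Fix $Y\ne0$ in the kernel of $M_{3,3}(i\beta_*)$ for $a=a_*$.

\begin{prop}\label{P:hopf}
There exist sequences $\ve\to0^+$ and $(\beta,a)\to(\beta_*,a_*)$ for which \eqref{area} has a smooth critical point $v$, periodic in $s$ of period $2\pi/\beta$, with
\[
v=\ve\re\big(e^{i\beta s}Y(\theta,\om)\big)+o(\ve)\qquad\text{in}\ C^3(\R\times S^6\times S^3).
\]
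\end{prop}

\begin{proof}
Let $\mathcal C^m$ be the space of real $\mathcal K$-invariant functions $U(\phi,\theta,\om)$ of class $C^{m,1/2}$ on $S^1\times S^6\times S^3$ such that $U(\phi+\pi,-\theta,\om)=U(\phi,\theta,\om)$. Substitute $v=U(\beta s,\theta,\om)$ in the Euler--Lagrange equation of \eqref{area}, and divide by $e^{14s}$. We obtain an equation $\mathcal F(U,\beta,a)=0$, where $\mathcal F$ maps a neighborhood of $(0,\beta_*,a_*)$ in $\mathcal C^3\times\R^2$ smoothly into $\mathcal C^1$, and $\mathcal F(0,\beta,a)=0$.

After normalization, its differential at $U=0$ is $L$ with $\p_s$ replaced by $\beta\p_\phi$. This is an elliptic operator on a closed manifold. It has index zero, since it is homotopic to the Laplacian through elliptic operators with the same symmetries. The modes present in $\mathcal C^m$ are $e^{ij\phi}V_{\ell,k}$ with $j\equiv\ell$ (mod $2$). By Proposition \ref{P:cross} and Lemma \ref{L:nonres}, at $(\beta_*,a_*)$ both the kernel and the cokernel are complex lines in $\mathcal B=\re(e^{i\phi}V_{3,3})\simeq\mathbb C^4$. Let $\mathcal P$ be the orthogonal projection onto the cokernel, which we identify with $\mathbb C$.

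Let $U_0=\re(e^{i\phi}Y)$. For $W$ orthogonal to the kernel, define
\[
\mathcal G(\ve,W,\beta,a)=\ve^{-1}\mathcal F(\ve(U_0+W),\beta,a).
\]
This map extends smoothly to $\ve=0$. By the implicit function theorem, the equation $(I-\mathcal P)\mathcal G=0$ has a unique small solution $W(\ve,\beta,a)$, with $W(0,\beta_*,a_*)=0$. It remains to solve
\[
R(\ve,\beta,a):=\mathcal P\,\mathcal G(\ve,W(\ve,\beta,a),\beta,a)=0.
\]
For $\ve=0$ the problem is linear, and $W\in\mathcal B$ by uniqueness. Hence $R(0,\beta,a)$ is the Schur complement of an invertible $3\times3$ block of $M_{3,3}(i\beta)$, written in suitable bases. It follows that
\[
R(0,\beta,a)=c(\beta,a)\big(i\beta-\kappa(a)\big),
\]
with $c$ continuous and non-vanishing near $(\beta_*,a_*)$.

There are arbitrarily small rectangles centered at $(\beta_*,a_*)$ such that $\beta-\im\kappa(a)$ has opposite signs on one pair of opposite sides, and $\re\kappa(a)$ has opposite signs on the other pair. On such a rectangle $R(0,\cdot)$ has degree $\pm1$. Therefore $R(\ve,\cdot)$ has a zero in it for all small $\ve$. Shrinking the rectangle and letting $\ve\to0$, we obtain the desired solutions. They are smooth by elliptic regularity.
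\end{proof}

\section{Perimeter minimizers without density}\label{S:per}

In this section we prove our first main result. Given $v$ as in Proposition \ref{P:hopf}, we let
\[
E_v=\big\{z\ne0,\ |t|<\tfrac12|z|^2e^{v}\big\}\subset\bG_a,
\]
with the understanding that the points with $z\neq0$ and $t=0$ belong to $E_v$.

\begin{prop}\label{P:min}
If $\ve$ is small enough, then $E_v$ is a minimizer in $\bG_a$, and $E_v\times\R^{2M}$ is a minimizer in $\bG_a^M$ for every $M$ and $\nu$.
\end{prop}

\begin{proof}
Let $\xi=|z|^2/2$ and $\tau=|t|$. For a function of $(\xi,\tau)$ alone, the terms containing $J$ drop out (compare \cite{FM}), and
\[
\mathcal H(F)=\frac{|z|}{\xi^3\tau^3}\dv_{\xi,\tau}\Big(\xi^3\tau^3\frac{\nabla_{\xi,\tau}F}{|\nabla_{\xi,\tau}F|}\Big).
\]
This is the operator that governs the Simons cone. Write $\xi=\rho\cos\psi$, $\tau=\rho\sin\psi$, and take
\[
F_0=(\tau^2-\xi^2)\rho^{3/2}=-\rho^{7/2}\cos2\psi.
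\]
With $N^2=\frac{49}4\cos^22\psi+4\sin^22\psi\ge4$, a computation in polar coordinates gives
\[
\mathcal H(F_0)=-\frac{|z|\cos2\psi}{\rho N^3}\Big(\frac{25}2N^2-49\Big).
\]
The last factor is at least $1$, and $-\cos2\psi=\tanh\eta$. Hence $|z|\mathcal H(F_0)$ is a function of $\eta$ which has the sign of $\eta$ and a positive derivative at $0$.

Let $\chi\in C_0^\infty(-2,2)$ equal $1$ on $[-1,1]$, with $0\le\chi\le1$. On $\{z\ne0\}$ define
\[
F(z,t)=F_0\big(z,e^{-\chi(\eta)v}t\big).
\]
For small $\ve$ we have $E_v=\{F<0\}$ and $\nabla F\neq0$, and $F=F_0$ outside the strip $|\eta|\le2$. In this strip $|z|\mathcal H(F)$ is periodic in $s$ and close to $|z|\mathcal H(F_0)$ in $C^1$. It vanishes on $\{\eta=v\}$ by Proposition \ref{P:hopf}. Therefore it has the sign of $\eta-v$. Let $E$ denote either $E_v$ or $E_v\times\R^{2M}$. We have shown that the unit field $\mathbf n=\nh F/|\nh F|$ satisfies
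\begin{equation}\label{subcal}
\dv\mathbf n\le0\ \text{ in }E,\qquad\dv\mathbf n\ge0\ \text{ in }\{z\ne0\}\setminus E.
\end{equation}

Choose cut-off functions $\chi_\delta(z)$ which vanish for $|z|<\delta$ and equal $1$ for $|z|>2\delta$, with $\nh\chi_\delta\to0$ in $L^1_{loc}$. Inserting $\chi_\delta$ in the definition of the perimeter shows that $\{z=0\}$ does not contribute to it. For a test function $h\ge0$, \eqref{subcal} gives
\[
\int h\chi_\delta\,dP(E,\cdot)=\int_E\dv(h\chi_\delta\mathbf n)\le\int|\nh(h\chi_\delta)|.
\]
Thus $E$ has locally finite perimeter. If $E\triangle E'\Subset\Omega$, the Gauss--Green formula and \eqref{subcal} yield
\[
P(E',\Omega)-\int_\Omega\chi_\delta\,dP(E,\cdot)\ge\int(1_{E'}-1_E)\dv(\chi_\delta\mathbf n)\ge-\int_\Omega|\nh\chi_\delta|.
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

The next lemma shows that, for large $M$, the projection to $\bG_a$ of the volume of the unit ball of $\bG_a^M$ concentrates at two points. We set
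\[
p_\pm=\exp\Big(\pm\tfrac2\pi\sqrt{\tfrac23}\ \nu\Big)\in\bG_a,\qquad m_M(p)=\big|\{(w,\sigma)\mid(p,w,\sigma)\in B_1\subset\bG_a^M\}\big|.
\]

\begin{lemma}\label{L:conc}
Let $\mu_1,\mu_2$ be Radon measures on $\bG_a$ such that $p_+\in\operatorname{supp}\mu_1$ and $p_\pm\notin\operatorname{supp}\mu_2$. Then $\int m_M\,d\mu_2\big/\int m_M\,d\mu_1\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
For a horizontal path $c:[0,1]\to\bG_a$ issuing from the identity, with energy $\mathcal E=\int|\dot c|^2<1$, let
\[
\Gamma(c)=(1-\mathcal E)\begin{pmatrix}1&\int f(c)\\[2pt]\int f(c)&\int f(c)^2\end{pmatrix},\qquad\det\Gamma(c)=(1-\mathcal E)^2\int\Big(f(c)-\int f(c)\Big)^2.
\]
A point $(p,w,\sigma)$ lies in $B_1$ if and only if $w=\int k$ and $\sigma=\int f(c)k$ for some path $c$ ending at $p$ and some $k\in L^2([0,1],\R^M)$ with $\|k\|^2<1-\mathcal E$. For fixed $c$, these $(w,\sigma)$ fill the image of the unit ball of $\R^{2M}$ under $\Gamma(c)^{1/2}\otimes I_M$. This ellipsoid has volume $\mathsf v_M(\det\Gamma(c))^{M/2}$, where $\mathsf v_M$ is the volume of that ball.

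Let $S(p)$ be the supremum of $\det\Gamma(c)$ over the paths ending at $p$. The matrices $\Gamma(c)$ form a bounded set. Given $\delta>0$, there is thus a finite family of positive definite matrices such that every $\Gamma(c)$ is dominated by a member $\Gamma'$ with $\det\Gamma'\le\det\Gamma(c)+\delta$. Consequently, for $p$ in the unit ball of $\bG_a$,
\begin{equation}\label{ld}
S(p)^{M/2}\le\frac{m_M(p)}{\mathsf v_M}\le C_\delta\,(S(p)+\delta)^{M/2},
\end{equation}
with $C_\delta$ independent of $p$ and $M$. Outside that ball $m_M=0$.

By the Poincar\'e inequality on $[0,1]$,
\[
\det\Gamma(c)\le\frac{(1-\mathcal E)^2\mathcal E}{\pi^2}\le S_*:=\frac4{27\pi^2}.
\]
Equality holds only for the two paths with horizontal velocity $\pm\sqrt{2/3}\,\sin(\pi\,\cdot)\,\nu$, and these end at $p_\pm$. A maximizing sequence has a subsequence whose velocities converge weakly in $L^2$. The paths then converge uniformly, and the limit is a maximizer. Hence $\sup S<S_*$ on the part of $\operatorname{supp}\mu_2$ lying in the unit ball. On the other hand $S(p)\to S_*$ as $p\to p_+$, as one sees by appending a short path to the maximizer and reparametrizing. By \eqref{ld},
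\[
\limsup_{M\to\infty}\Big(\int\frac{m_M}{\mathsf v_M}\,d\mu_2\Big)^{2/M}<S_*\le\liminf_{M\to\infty}\Big(\int\frac{m_M}{\mathsf v_M}\,d\mu_1\Big)^{2/M},
\]
and the lemma follows.
\end{proof}

\begin{thrm}\label{T:per}
For every $K>1$ there exist a Carnot group of step two, a perimeter minimizer $E$ in it, and $\Lambda>1$, such that $\delta_\Lambda E=E$ and
\[
\limsup_{r\to0^+}\vt(E,r)>K\liminf_{r\to0^+}\vt(E,r)>0.
\]
\end{thrm}

\begin{proof}
Fix $(\theta_0,\om_0)$ with $y_0:=|Y(\theta_0,\om_0)|>0$. Take $v$ from Proposition \ref{P:hopf}, with $\ve$ so small that Proposition \ref{P:min} applies and the remainder $o(\ve)$ is less than $\ve y_0/3$ in absolute value. Let $\eta_0>\frac23\ve y_0$ be the maximum of $v(\cdot,\theta_0,\om_0)$, attained at $s_1$. Since $Y$ is odd in $\theta$, there is also $s_2$ with $|v(s_2,\pm\theta_0,\om_0)|<\frac13\ve y_0$.

The form \eqref{sos} is positive definite in $\tau$, so we can find $y\in\R^8$ such that $\sum_lb_l(\theta_0,\tau)y_l=e^{\eta_0}\om_0\cdot\tau$ for all $\tau$. The horizontal line through the identity with direction $(\theta_0,y)$ is
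\[
\lambda\to\big(\lambda\theta_0,\ \lambda y,\ \tfrac12\lambda^2e^{\eta_0}\om_0\big).
\]
Let $\nu$ be the unit vector in this direction. Then the points $p_\pm$ have coordinates $(s,\theta,\om,\eta)=(s_0,\pm\theta_0,\om_0,\eta_0)$ for some $s_0$.

The set $\delta_{1/r}E_v$ is obtained by replacing $v(s,\cdot)$ with $v(s+\log r,\cdot)$. Let $r_i=e^{s_i-s_0}$, and let $\mu_i$ be the perimeter measure of $\delta_{1/r_i}E_v$. By our choices, $\mu_1$ and $\mu_2$ satisfy the hypotheses of Lemma \ref{L:conc}. For the minimizer $E=E_v\times\R^{2M}\subset\bG_a^M$, Fubini's theorem gives
\[
\vt(E,r_i)=\int m_M\,d\mu_i.
\]
Hence $\vt(E,r_1)>K\vt(E,r_2)$ for large $M$. Finally $\delta_\Lambda E=E$ with $\Lambda=e^{2\pi/\beta}$, and so $\vt(E,\Lambda r)=\vt(E,r)$. The function $r\to P(E,B_r)$ is positive and non-decreasing, so $\vt(E,\cdot)$ is bounded away from zero. The conclusion follows.
\end{proof}

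\begin{rmrk}\label{R:nomono}
An inequality $\vt(E,r)\le\vt(E,R)+h(R)$ for $r<R$, with $h(0^+)=0$, would force the density to exist. Theorem \ref{T:per} therefore excludes every almost monotonicity formula for \eqref{ratio}. Changing the functional does not help. Any monotone quantity $\mathcal W$ satisfying $\mathcal W(E,r)=\mathcal W(\delta_{1/r}E,1)$ is constant on our set $E$, although $E$ is not a cone.
\end{rmrk}

\section{Harmonic maps on the Heisenberg group}\label{S:maps}

In this final section we work in $\Hn=\mathbb C^n\times\R$, with $z=x+iy$ and the horizontal frame
\[
\p_{x_j}-\tfrac12y_j\p_t,\qquad\p_{y_j}+\tfrac12x_j\p_t.
\]
Here $Q=2n+2$, and $\Delta_H$ is the sum of the squares of these fields. Let $N=S^{2n-1}\times S^1\times S^1\subset\mathbb C^{n+2}$. For a symmetric $2$-tensor $g$ on $N$ and a map $w:\Hn\to N$, let $e_g(w)$ be the sum of $g(Xw,Xw)$ over the frame. If $g$ is a metric, we call $u$ \emph{energy minimizing} when $\int(e_g(w)-e_g(u))\ge0$ for every $N$-valued $w$ with $\nh w\in L^2_{loc}$ that agrees with $u$ outside a compact set.

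For $z\neq0$ write $\log(|z|^2+4it)=\phi_1+i\phi_2$, with $|\phi_2|<\pi/2$, and define
\[
u=(u_0,u_1,u_2)=\Big(\frac z{|z|},\ e^{i\beta\phi_1},\ e^{i\phi_2}\Big).
\]

\begin{thrm}\label{T:map}
Let $n\ge7$, and let $B\subset\Hn$ be a bounded open neighborhood of the identity, for instance the Carnot--Carath\'eodory or the Kor\'anyi unit ball. For every sufficiently small $\beta>0$ there is a real-analytic metric $g$ on $N$ for which $u$ is energy minimizing and
\[
r^{2-Q}\int_{\delta_rB}e_g(u)=C_0+\re\big(C_1r^{2i\beta}\big),\qquad r>0,
\]
with constants $C_0>0$ and $C_1\neq0$. In particular, $u$ has no energy density at the identity.
\end{thrm}

The starting point is that the Euler--Lagrange equations for $u$ are linear in $g$. We use $\phi_1,\phi_2$ also as coordinates on the two circles, with periods $2\pi/\beta$ and $2\pi$, and we abbreviate $c=\cos\phi_2$ and $s=\sin\phi_2$. Let $g_S$ be the round metric on $S^{2n-1}$, let $\alpha=\langle dw_0,iw_0\rangle$, and let $g^\perp=g_S-\alpha^2$. Define
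\begin{align*}
g_1&=d\phi_2^2+\tfrac n{n-1}\cos2\phi_2\ g^\perp,\\
g_2&=d\phi_1^2+2\sin2\phi_2\,d\phi_1d\phi_2-2\big((n+2)\sin2\phi_2\,d\phi_1+2nc^2d\phi_2\big)\alpha+h(\phi_2)g^\perp,\\
g_3&=q\,(d\phi_1^2+d\phi_2^2)-2\big((n+1)s\psi\,d\phi_1+c(\psi'+n\psi)\,d\phi_2\big)\alpha.
\end{align*}
Here $h$ is a trigonometric polynomial with $(n-1)h'=4nc^2\sin2\phi_2+(n+2)\sin4\phi_2$, and
\[
\psi=\cos\beta\phi_1,\qquad 2nq=c\big((n+1)\psi-n\psi'-\psi''\big).
\]

\begin{lemma}\label{L:critical}
On $\{z\ne0\}$ the map $u$ is a critical point of $\int e_g$ for each of $g=g_S,g_1,g_2,g_3$.
\end{lemma}

\begin{proof}
For $g_S$ this is classical, since $u_0$ does not depend on $t$. Let $A=\alpha(\nh u_0)$, which is the horizontal vector $iz/|z|^2$. Differentiating $\log(|z|^2+4it)$, we find $\dv A=0$ and
\begin{gather*}
|z|^2\nh\phi_j\cdot\nh\phi_l=4c^2\delta_{jl},\qquad|z|^2\Delta_H\phi_1=4nc^2,\qquad|z|^2\Delta_H\phi_2=-4nsc,\\
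|z|^2A\cdot\nh\phi_1=2sc,\qquad|z|^2A\cdot\nh\phi_2=2c^2,\qquad|z|^2e_{g^\perp}(u)=2n-2.
\end{gather*}
Each of $g_1,g_2,g_3$ has the form $H g^\perp+q_{jl}\,d\phi_jd\phi_l+2\mu_j\,d\phi_j\,\alpha$, with coefficients depending on $(\phi_1,\phi_2)$. By $U(n)$-equivariance, the Euler--Lagrange expression at $(z,t)$ is fixed by the stabilizer of $z$. Its component in $(\mathbb Cz)^\perp$ therefore vanishes. The variations of the phase of $u_0$ and of $\phi_l$ give, respectively,
\begin{gather*}
c^2(\p_1\mu_1+\p_2\mu_2)+n(c^2\mu_1-sc\mu_2)=0,\\
2\dv\big(q_{lj}\nh\phi_j+\mu_lA\big)=\frac{(2n-2)\p_lH+4c^2\p_l(q_{11}+q_{22})}{|z|^2}+2\p_l\mu_j\,A\cdot\nh\phi_j.
\end{gather*}
The first equation is checked by substitution for each tensor. For $g_1$ the second reduces to $(2n-2)H'=-8nsc$. For $g_2$ it reduces to
\[
n+q_{12}'-n\tan\phi_2\,q_{12}+\tfrac12\mu_1'=0,\qquad(n-1)H'=4nc^2q_{12}-2sc\,\mu_1'.
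\]
For $g_3$, both values of $l$ lead to $2nq=\p_1\mu_2-\p_2\mu_1$. All these identities hold by our definitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:map}]
Let $w$ be a competitor, and set
\[
\eta=w-u,\qquad I_j=\int|\nh\eta_j|^2,\qquad\mathcal X(g)=\int\big(e_g(w)-e_g(u)\big).
\]
The radial derivative in $z$ is a derivative along a unit horizontal vector. Hardy's inequality in $\R^{2n}$ thus gives
\begin{equation}\label{hardy}
(n-1)^2\int\frac{|\eta_j|^2}{|z|^2}\le I_j.
\end{equation}

Let $g$ be one of the four tensors, extended to a smooth field of symmetric bilinear forms on $\mathbb C^{n+2}$. By Lemma \ref{L:critical}, its first variation in the direction $\eta$ equals $2\sum\int\Lambda_j\,u_j\cdot\eta_j$, with multipliers satisfying $|\Lambda_j|\le C|z|^{-2}$. The axis does not contribute, as one sees by cutting it off and using $|\nh u|\le C/|z|$. Since $2u_j\cdot\eta_j=-|\eta_j|^2$, we obtain
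\begin{align}\label{taylor}
\mathcal X(g)=\int\Big\{&g(w)[\nh\eta,\nh\eta]+2\big(g(w)-g(u)\big)[\nh u,\nh\eta]\\
&+\big(g(w)-g(u)-Dg(u)\eta\big)[\nh u,\nh u]-\sum_j\Lambda_j|\eta_j|^2\Big\}.\notag
\end{align}
By \eqref{hardy}, this implies
\begin{equation}\label{X3}
|\mathcal X(g_3)|\le C(I_0+I_1+I_2).
\end{equation}

For $g_S$ we use the Euclidean extension, for which $\Lambda_0=(2n-1)|z|^{-2}$. This gives
\begin{equation}\label{X0}
\mathcal X(g_S)\ge\Big(1-\frac{2n-1}{(n-1)^2}\Big)I_0.
\end{equation}

For $g_1$ we use the extension $|dw_2|^2+\frac n{n-1}\big(1-2(\im w_2)^2\big)g^\perp$. Then $\Lambda_2=(4c^2-4ns^2)|z|^{-2}$, and the terms of \eqref{taylor} involving only $\eta_2$ are
\[
|\nh\eta_2|^2-\frac{4n}{|z|^2}(\im\eta_2)^2-\Lambda_2|\eta_2|^2\ \ge\ |\nh\eta_2|^2-\frac{4n+4}{|z|^2}|\eta_2|^2.
\]
The integral of the other terms is bounded by $C(I_0+\sqrt{I_0I_2})$. Since $4n+4<(n-1)^2$ for $n\ge7$, there is $c_1>0$ such that
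\begin{equation}\label{X1}
\mathcal X(g_1)\ge c_1I_2-CI_0.
\end{equation}

For $g_2$ we extend $d\phi_1^2$ as $\beta^{-2}|dw_1|^2$, and in the mixed terms we extend $d\phi_1$ as $\beta^{-1}\langle dw_1,iw_1\rangle$. Let $V=\sin2\phi_2\,(\nh\phi_2-(n+2)A)$. The terms of \eqref{taylor} involving only $\eta_1$ are
\[
\beta^{-2}|\nh\eta_1|^2+2\beta^{-1}\langle\nh\eta_1,i\eta_1\rangle\cdot V-\big(|\nh\phi_1|^2+2\nh\phi_1\cdot V\big)|\eta_1|^2.
\]
We have $|V|+|\nh\phi_1|\le C_n/|z|$. By \eqref{hardy}, the integral of these terms is at least $\frac12\beta^{-2}I_1$ when $\beta$ is small. The integral of the other terms is bounded by $C_\beta\big(I_0+I_2+\sqrt{(I_0+I_2)I_1}\big)$. Hence
\begin{equation}\label{X2}
\mathcal X(g_2)\ge\tfrac14\beta^{-2}I_1-C_\beta(I_0+I_2).
\end{equation}

Now fix $\beta$, and set
\[
g=g_S+\ve_1g_1+\ve_2g_2+\ve_3g_3,
\]
choosing $\ve_1,\ve_2,\ve_3>0$ small, in this order. Then $g$ is a real-analytic Riemannian metric on $N$. By \eqref{X3}--\eqref{X2} we have $\mathcal X(g)\ge0$ for every competitor, so $u$ is energy minimizing.

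It remains to compute the energy. The densities corresponding to $g_S,g_1,g_2$ are homogeneous of degree $-2$, and they contribute the constant $C_0$. For $g_3$ we have
\[
|z|^2e_{g_3}(u)=-4c\Big(\big(n-1-\tfrac1n\big)c^2+(n+1)s^2\Big)\psi-8c^3\psi'-\frac4nc^3\psi''.
\]
Since $\phi_1\circ\delta_r=\phi_1+2\log r$, the formula in the theorem holds, with
\[
\frac{C_1}{\ve_3}=-\int_B\frac{e^{i\beta\phi_1}}{|z|^2}\Big\{4c\Big(\big(n-1-\tfrac1n\big)c^2+(n+1)s^2\Big)+8i\beta c^3-\frac{4\beta^2}nc^3\Big\}.
\]
As $\beta\to0$, the right side tends to a negative number by dominated convergence. Hence $C_1\neq0$ for small $\beta$. Since the energy is positive, $C_0>0$, and the proof is complete.
\end{proof}

\begin{thebibliography}{FSSC}

\bibitem[BL]{BL} C. Bellettini and E. Le Donne, \emph{Sets with constant normal in Carnot groups: properties and examples}, Comment. Math. Helv. \textbf{96} (2021), 149--198.

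\bibitem[BDG]{BDG} E. Bombieri, E. De Giorgi and E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. \textbf{7} (1969), 243--268.

\bibitem[CR]{CR} M. G. Crandall and P. H. Rabinowitz, \emph{The Hopf bifurcation theorem in infinite dimensions}, Arch. Rational Mech. Anal. \textbf{67} (1977), 53--72.

\bibitem[DGN]{DGN} D. Danielli, N. Garofalo and D. M. Nhieu, \emph{Sub-Riemannian calculus and monotonicity of the perimeter for graphical strips}, Math. Z. \textbf{265} (2010), 617--637.

\bibitem[DP]{DP} G. De Philippis and E. Paolini, \emph{A short proof of the minimality of Simons cone}, Rend. Semin. Mat. Univ. Padova \textbf{121} (2009), 233--241.

\bibitem[FF]{FF} F. Ferrari and N. Forcillo, \emph{A counterexample to the monotone increasing behavior of an Alt--Caffarelli--Friedman formula in the Heisenberg group}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{34} (2023).

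\bibitem[FG]{FG} F. Ferrari and D. Giovagnoli, \emph{Some counterexamples to Alt--Caffarelli--Friedman monotonicity formulas in Carnot groups}, arXiv:2401.07679.

\bibitem[FM]{FM} V. Franceschi and R. Monti, \emph{Isoperimetric problem in $H$-type groups and Grushin spaces}, Rev. Mat. Iberoam. \textbf{32} (2016), 1227--1258.

\bibitem[FSSC]{FSSC} B. Franchi, R. Serapioni and F. Serra Cassano, \emph{On the structure of finite perimeter sets in step 2 Carnot groups}, J. Geom. Anal. \textbf{13} (2003), 421--466.

\bibitem[HS]{HS} P. Haj\l asz and P. Strzelecki, \emph{Subelliptic $p$-harmonic maps into spheres and the ghost of Hardy spaces}, Math. Ann. \textbf{312} (1998), 341--362.

\bibitem[JK]{JK} W. J\"ager and H. Kaul, \emph{Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems}, J. Reine Angew. Math. \textbf{343} (1983), 146--161.

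\bibitem[JX]{JX} J. Jost and C.-J. Xu, \emph{Subelliptic harmonic maps}, Trans. Amer. Math. Soc. \textbf{350} (1998), 4633--4649.

\bibitem[Ki]{Ki} K. Kirchg\"assner, \emph{Wave-solutions of reversible systems and applications}, J. Differential Equations \textbf{45} (1982), 113--127.

\bibitem[Mo]{Mo} R. Monti, \emph{Isoperimetric problem and minimal surfaces in the Heisenberg group}, in: Geometric Measure Theory and Real Analysis, Ed. Norm., Pisa, 2014.

\bibitem[Ri]{Ri} S. Rigot, \emph{Monotone sets and local minimizers for the perimeter in Carnot groups}, arXiv:2206.03094.

\bibitem[SU]{SU} R. Schoen and K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. \textbf{17} (1982), 307--335.

\bibitem[SC]{SC} F. Serra Cassano, \emph{Some topics of geometric measure theory in Carnot groups}, in: Geometry, Analysis and Dynamics on Sub-Riemannian Manifolds, Vol. 1, Eur. Math. Soc., Z\"urich, 2016.

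\bibitem[Wa]{Wa} C. Wang, \emph{Subelliptic harmonic maps from Carnot groups}, Calc. Var. Partial Differential Equations \textbf{18} (2003), 95--115.

\bibitem[Wh]{Wh} B. White, \emph{Nonunique tangent maps at isolated singularities of harmonic maps}, Bull. Amer. Math. Soc. \textbf{26} (1992), 125--129.

\end{thebibliography}

\end{document}
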